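\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hphi}{\hat\varphi}

\begin{document}
\title[The jump type SDE for pssMps with two-sided jumps]{Weak and Strong Solutions of the Jump Type SDE\\ for Positive Self-Similar Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the D\"oring--Barczy equation for positive self-similar Markov processes when the underlying L\'evy process has jumps of both signs. Under the minimal moment assumption, the equation is well-posed in law if and only if the L\'evy process is not arithmetic. We extend the known pathwise uniqueness theorem to a class with positive jumps, and show that strong solutions need not exist in general. Without a Gaussian part we decide strong solvability by explicit tests on the Wiener--Hopf factors, except when an oscillating process is started from zero.
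\end{abstract}
\maketitle

\section{Introduction}

A positive self-similar Markov process (pssMp) is a time-changed exponential of a L\'evy process. D\"oring and Barczy \cite{DB} turned this description into a stochastic differential equation (SDE) that also makes sense at zero. They proved that it has a unique strong solution when the L\'evy process has no positive jumps, and conjectured that one exponential moment should suffice for their approach. We show that this is true for weak solutions, apart from a lattice obstruction, and false for strong solutions. We then determine where the failure occurs.

\subsection{Lamperti's transformation and the jump type SDE}
Let $\xi$ be a L\'evy process with triplet $(\gamma,\sigma^2,\Pi)$, killed at an independent time $\zeta$ of rate $q\ge0$. We record the killing as an atom $\Pi(\{-\infty\})=q$, with $e^{-\infty}=0$. By Lamperti \cite{L}, the pssMps of index $1$ started from $z>0$ are the processes
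\begin{equation}\label{LT}
Z_t=z\exp(\xi_{\tau(t/z)}),\qquad \tau(t)=\inf\Big\{s:\int_0^se^{\xi_v}dv>t\Big\},
\end{equation}
absorbed at the hitting time $T_0$ of zero. Other indices are obtained by taking powers. Write $\psi(w)=\log E(e^{w\xi_1};\zeta>1)$. Throughout the paper we assume
\begin{equation}\label{A}
0<\kappa:=\psi(1)<\infty .
\end{equation}
The equation of \cite{DB} is
\begin{equation}\label{SDE}
Z_t=z+\kappa t+\sigma\int_0^t\sqrt{Z_s}\,dB_s+\int_0^t\!\!\int_0^\infty\!\!\int g(Z_{s-},r,u)\,\tilde\cN(ds,dr,du),
\end{equation}
where $g(x,r,u)=\one_{\{rx\le1\}}x(e^u-1)$. Here $B$ is a Brownian motion, $\cN$ is an independent Poisson random measure with intensity $ds\,dr\,\Pi(du)$, and $\tilde\cN$ is its compensation. Solutions are always non-negative and c\`adl\`ag. Condition \eqref{A} is minimal: the equation needs $\kappa<\infty$, and for $\kappa\le0$ no solution can leave zero.

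Put $\theta=\inf\{\beta\in(0,1]:\psi(\beta)>0\}$. Then $\theta\in[0,1)$ and $\psi(\theta)=0$. If $\theta=0$, then $q=0$, $E\xi_1\ge0$ and $T_0=\infty$. If $\theta>0$, then $\xi$ is killed or drifts to $-\infty$, and $T_0<\infty$. We call $\xi$ \emph{arithmetic} if it lives on a lattice $d\mathbb Z$ until it is killed.

The laws that \eqref{SDE} should describe are known. For $\theta=0$ the process started from zero was constructed by Bertoin and Yor \cite{BY}, Caballero and Chaumont \cite{CC} and Chaumont et al.\ \cite{CKPR}. For $\theta>0$ the recurrent extension is due to Fitzsimmons \cite{F} and Rivero \cite{R}.

Less is known about the equation. Li and Pu \cite{LP} placed the theorem of \cite{DB} in a general framework. Their criterion asks that $x\mapsto x+g(x,r,u)$ be non-decreasing, which fails for every $u>0$. D\"oring \cite{D} treated real-valued processes, and his main theorem again excludes jumps away from the origin. We know of no earlier uniqueness theorem for \eqref{SDE} at zero that allows positive jumps.

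\subsection{A motivating example}\label{sec:ex}
Let $\xi$ be a standard Poisson process minus the drift $bt$, with $0<b<1$. Then $Z$ decreases at speed $b$ and is multiplied by $e$ at rate $1/Z$. From $z>0$ the equation can be solved jump by jump.

Now compare two nearby solutions. A common jump preserves their ratio, while the drift moves the ratio away from $1$, at exponential rate $b$ in the clock $\int ds/Z_s$. For a solution started from zero this clock has already run for an infinite time. One may therefore suspect that the noise does not determine the solution. Theorem \ref{thm:3} confirms this.

\subsection{A brief reminder of the Wiener--Hopf factorization}
Let $\varphi$ and $\hphi$ be the Laplace exponents of the ascending and descending ladder height processes of $\xi$; see \cite[Chapter 6]{K}. If $\xi$ is compound Poisson, we use weak ascending and strict descending ladders. If $\xi$ is a subordinator, $\hphi$ is constant. Both are Bernstein functions, and they can be normalized so that
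\begin{equation}\label{WH}
-\psi(w)=\varphi(-w)\hphi(w),\qquad \re w=0 .
\end{equation}
By \eqref{A}, this identity continues $\varphi$ analytically to $\re w>-1$ and holds for $0\le\re w<1$. Hence the ascending ladder height has exponential moments of all orders below $1$. Moreover,
\[
\varphi(-\theta)=0,\qquad 0<\varphi'(-\theta)<\infty .
\]
If $\xi$ is not arithmetic, $-\theta$ is the only zero of $\varphi$ in $\re w\ge-\theta$, since another zero would force $\psi(\theta+is)=0$ for some $s\ne0$. We write $U$ for the renewal measure of the ascending ladder height. Its Laplace transform is $1/\varphi$.

\section{Results}

\subsection{Well-posedness of the jump type SDE}
We say that \eqref{SDE} is \emph{strongly well-posed at $z$} if pathwise uniqueness holds for solutions started from $z$ and a strong solution exists. Given weak existence, the second property follows from the first by the Yamada--Watanabe theorem \cite{BLP}.

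\begin{thm}\label{thm:1}
For every $z\ge0$ the SDE \eqref{SDE} has a weak solution. If $\xi$ is not arithmetic, then
\begin{itemize}
\item[(a)] its law $P_z$ is unique and depends continuously on $z\in[0,\infty)$;
\item[(b)] $\{P_z,z\ge0\}$ is a self-similar strong Markov family of index $1$, which spends no time at zero and does not jump out of zero;
\item[(c)] the process absorbed at zero is the pssMp \eqref{LT}.
\end{itemize}
If $\xi$ is arithmetic, uniqueness in law fails for $z=0$.
\end{thm}

Thus \eqref{SDE} characterizes the processes of \cite{BY,CC,CKPR,F,R} whenever $\xi$ is not arithmetic and \eqref{A} holds. Our second result contains the main theorem of \cite{DB} as the case $\beta=1$.

\begin{thm}\label{thm:2}
Suppose that, for some $\beta\in(\theta,1]$,
\begin{equation}\label{suff}
2\int_{(0,\infty)}(e^{\beta u}-1)\,\Pi(du)\le(1-\beta)\psi(\beta).
\end{equation}
Then \eqref{SDE} is strongly well-posed at every $z\ge0$, and \textup{(a)--(c)} of Theorem \ref{thm:1} hold.
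\end{thm}

For example, \eqref{suff} holds for any $\sigma$, any negative jumps and any positive jumps of finite variation, once the drift $\gamma$ is large enough.

For $\sigma=0$ we give necessary and sufficient conditions. Define
\[
J=\int_1^\infty\frac{\varphi(\lambda)}{\lambda\hphi(\lambda)}\,d\lambda,\qquad
I=\int_1^\infty\frac{\varphi(\lambda)}{\lambda\hphi(\lambda)}\int_\R\frac{ds}{(1+s^2/\lambda^2)^2\,|\varphi(1+is)|^2}\,d\lambda .
\]
Note that $J=\infty$ implies $I=\infty$.

\begin{thm}\label{thm:3}
Suppose that $\sigma=0$ and that $\xi$ is not arithmetic.
\begin{itemize}
\item[(a)] Let $z>0$. Pathwise uniqueness holds up to the first hitting time of zero if and only if $I=\infty$. In particular, for $\theta=0$ the SDE is strongly well-posed at $z$ if and only if $I=\infty$.
\item[(b)] Let $\theta=0$ and $E\xi_1>0$. The SDE is strongly well-posed at $0$ if and only if $J=\infty$.
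\item[(c)] Let $\theta>0$ and $z\ge0$. The SDE is strongly well-posed at $z$ if and only if $J=\infty$ and
\begin{equation}\label{E}
\frac1{2\pi}\int_\R\frac{ds}{|\varphi(-\theta/2+is)|^2}\le\frac{2}{\varphi(0)\,\varphi'(-\theta)} .
\end{equation}
\end{itemize}
Whenever the SDE is not strongly well-posed at $z$, it has no strong solution started from $z$.
\end{thm}

\begin{rem}
By Plancherel's theorem, \eqref{E} says that $U$ has a density $u$ and that
\begin{equation}\label{E2}
\int_0^\infty\theta e^{-\theta x}\big(\varphi'(-\theta)e^{\theta x}u(x)-1\big)^2dx\le1 .
\end{equation}
Without positive jumps, $\varphi(w)$ is a multiple of $w+\theta$. The left side of \eqref{E2} then vanishes, and $J=\infty$.
\end{rem}

\begin{rem}
For pathwise uniqueness we have no exact criterion in two cases: when $\sigma>0$, and when $z=0$, $q=0$ and $E\xi_1=0$. Theorems \ref{thm:1} and \ref{thm:2} apply in both.
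\end{rem}

\subsection{Applications to particular processes}
Each of the three tests can fail.

\begin{example}
In Section \ref{sec:ex}, $\hphi$ is affine and $\varphi$ is bounded, so $J<\infty=I$. The SDE is strongly well-posed at every $z>0$. From $0$ it has a unique law but no strong solution.
\end{example}

\begin{example}
Let $\varphi(w)=(w+2)^a-2^a$ and $\hphi(w)=(w+1)^{\hat a}$ with $a,\hat a\in(0,1)$. Both have decreasing L\'evy densities, so they are the ladder exponents of a L\'evy process (Vigon's theorem, see \cite[Section 6.6]{K} and \cite[Corollary 2]{DSTW}). This process has $\sigma=0$, $\theta=0$ and $E\xi_1>0$. The inner integral in $I$ has order $\lambda^{(1-2a)^+}$, or $\log\lambda$ if $a=1/2$. Hence a strong solution exists
\[
\text{from }0\iff \hat a\le a,\qquad\qquad \text{from }z>0\iff \hat a\le\max(a,1-a).
\]
So strong existence can fail even away from zero. In the arXiv version of \cite{D}, solutions up to $T_0$ are called strong for general L\'evy measures. The example shows that this needs a restriction on the positive jumps; the main theorem there has one.
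\end{example}

\begin{example}
Let $\psi(w)=(w-\theta)(\theta_2-w)/(\eta-w)$ with $0<\theta<1<\eta<\theta_2$. This is a killed subordinator with unit drift and exponential jumps. Here $J=\infty$, and $u$ is a linear combination of $e^{-\theta x}$ and $e^{-\theta_2x}$. By \eqref{E2}, a strong solution exists if and only if
\[
\theta(\theta_2-\eta)^2\le(\eta-\theta)^2(2\theta_2-\theta).
\]
\end{example}

\section{Proofs}

We first explain the approach and its sources. When $\sigma=0$, two solutions either jump together, which leaves their ratio unchanged, or the smaller one jumps alone. The modulus of their log-ratio is therefore a time change of a L\'evy process folded at zero.

For the discrete analogue, the reflected random walk, invariant measures are known in terms of ladder heights; see Peign\'e and Woess \cite{PW} and Vysotsky \cite{Vy}. The measure $\nu$ in Proposition \ref{prop:trans} is a continuous-time counterpart. Testing the distance of two solutions against a function adapted to the noise goes back to Komatsu \cite{Ko} and, for asymmetric stable noise, to Fournier \cite{Fo}. We build such functions from $\varphi$.

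The letter $C$ denotes constants that may change from line to line. A \emph{pair} is a couple $(X,Y)$ of solutions on one stochastic basis, driven by the same noise. We write $h=|\log(x/y)|$ and $H_t=|\log(X_t/Y_t)|$. For $F\in C^2([0,\infty)^2)$ with bounded first and second derivatives, let
\begin{align*}
\cA_2F={}&\kappa(F_x+F_y)+\tfrac{\sigma^2}2\big(xF_{xx}+2\sqrt{xy}F_{xy}+yF_{yy}\big)\\
&+\int\!\!\int_0^\infty\big[F(x+g_1,y+g_2)-F-g_1F_x-g_2F_y\big]dr\,\Pi(du),
\end{align*}
where $g_1=g(x,r,u)$ and $g_2=g(y,r,u)$. Let $\cA$ be the restriction of $\cA_2$ to functions of $x$ alone.

In \eqref{SDE} the jumps with $|u|>1$ contribute a martingale of integrable variation, and the rest of the noise contributes a square integrable martingale. So $EZ_t=z+\kappa t$ and $E\sup_{s\le t}Z_s<\infty$, and $F(X,Y)-\int\cA_2F(X,Y)\,ds$ is a martingale for every pair. Conversely, each solution of the martingale problem for $\cA_2$ on $C_c^\infty([0,\infty)^2)$ can be realized as a pair on an extension of the probability space, and likewise for $\cA$ \cite[Theorems II.2.42 and III.2.26]{JS}. In particular, pairs can be concatenated at stopping times.

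\begin{lemma}\label{lem:ex}
\textup{(a)} Let $(X^n,Y^n)$ be c\`adl\`ag processes in $[0,\infty)^2$ whose initial values converge in probability to $(x,y)$. Suppose that for each $F\in C_c^\infty$ there are processes $R^n$, with $E\sup_{s\le t}|R_s^n|\to0$ for all $t$, such that $F(X^n,Y^n)-\int\cA_2F(X^n,Y^n)\,ds-R^n$ is a martingale. Then the sequence is tight, and every limit point is the law of a pair started from $(x,y)$.

\textup{(b)} Pairs exist from every starting point, and their laws can be chosen to depend measurably on it.
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty$. For fixed $u$, the $r$-integral in $\cA_2F$ is continuous in $(x,y)$ and bounded by $C\min\{|e^u-1|,(x+y)(e^u-1)^2\}$. So $\cA_2F$ is continuous. It vanishes at infinity, because the larger coordinate jumps at rate $1/(x\vee y)$. Also,
\[
\|\cA_2[F(\cdot/m)]\|_\infty=\|\cA_2F\|_\infty/m .
\]
With $F=1$ near the origin, optional stopping and this identity give compact containment. Tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}. The martingale property passes to the limit since $F$ and $\cA_2F$ are bounded and continuous. This proves (a).

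As $\kappa>0$, the operator $\cA_2$ satisfies the positive maximum principle on the closed quadrant. A densely defined operator on $C_0$ with this property has solutions to its martingale problem in the one-point compactification \cite[Theorem 4.5.4]{EK}. The displayed identity excludes explosion. By (a), the sets of solutions are compact and upper semicontinuous in the starting point, so they admit a measurable selection \cite[Section 12.1]{SV}.
\end{proof}

For $\beta\in(0,1]$ and $\rho\in[0,1]$ define
\[
\eta_\beta(\rho)=\beta\kappa\rho-\tfrac{\sigma^2}2\beta(1-\beta)\rho^2+\int\big[(1+\rho(e^u-1))^\beta-1-\beta\rho(e^u-1)\big]\Pi(du).
\]
This function is continuous and concave, with $\eta_\beta(0)=0$, $\eta_\beta'(0)=\beta\kappa$ and $\eta_\beta(1)=\psi(\beta)$.

\begin{lemma}\label{lem:basic}
Let $Z$ be a solution started from $z$.
\begin{itemize}
\item[(a)] $Z$ spends no time at zero.
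\item[(b)] If $z>0$, then $Z$ stopped at $T_0$ has the law of \eqref{LT}.
\item[(c)] For $\beta\in(\theta,1]$ we have
\begin{equation}\label{mom}
\psi(\beta)E\int_0^tZ_s^{\beta-1}ds=EZ_t^\beta-z^\beta\le(z+\kappa t)^\beta-z^\beta
\end{equation}
and
\[
dZ^\beta_t=\psi(\beta)Z_t^{\beta-1}dt+\beta\sigma Z_t^{\beta-1/2}dB_t+\iint\one_{\{rZ_{t-}\le1\}}Z_{t-}^\beta(e^{\beta u}-1)\,\tilde\cN(dt,dr,du).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $f\in C_c^\infty$ with $f'(0)=1$ and put $f_\eps=\eps f(\cdot/\eps)$. Then $f_\eps\to0$ uniformly, while $\cA f_\eps(x)=(\cA f)(x/\eps)\to\kappa\one_{\{x=0\}}$ boundedly. Apply Dynkin's formula.

(b) Let $T$ be the first time at which $Z_t$ or $Z_{t-}$ vanishes. Since $g(0,r,u)=0$, we have $T=T_0$. By It\=o's formula, $\log(Z/z)$ run in the clock $\int ds/Z_s$ has the characteristics of $\xi$. It is therefore a copy of $\xi$ stopped at $\Gamma=\int_0^Tds/Z_s$. On $\{\Gamma<\zeta\}$ we would have $T=z\int_0^\Gamma e^{\xi_s}ds<\infty$ with $Z_{T-},Z_T>0$, which is impossible. Hence $\Gamma=\zeta$.

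(c) For $f_\eps(x)=(x+\eps)^\beta$ and $\rho=x/(x+\eps)$ we have
\[
\cA f_\eps(x)=(x+\eps)^{\beta-1}\eta_\beta(\rho)/\rho,\qquad \psi(\beta)\le\eta_\beta(\rho)/\rho\le\beta\kappa .
\]
Dynkin's formula and monotone convergence give $E\int_0^tZ_s^{\beta-1}ds<\infty$. Now let $\eps\to0$ in It\=o's formula for $f_\eps(Z)$. Dominated convergence applies to all terms, because $|f_\eps(xe^u)-f_\eps(x)|\le x^\beta|e^{\beta u}-1|$ and $x^{2\beta-1}\le x^{\beta-1}+x$. We use it in $L^2$ for $B$ and $|u|\le1$, and in $L^1$ for $|u|>1$.
\end{proof}

Uniqueness in law at zero will follow from the convergence of overshoots, which is also the basis of \cite{CC,CKPR}. Here we cannot assume that the solution is Markov or self-similar.

\begin{proposition}\label{prop:weak}
If $\xi$ is not arithmetic, all solutions started from zero have the same law.
\end{proposition}

\begin{proof}
Let $Z$ be such a solution and put $\tau_\ell=\inf\{t:Z_t>\ell\}$.

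\textbf{Step 1 (passage times).} Choose a bounded smooth $f$ with $0\le f(x)\le x$ and $f(x)=x$ on $[0,L]$. For large $L$ and $x\le\ell$,
\[
\cA f(x)\ge\kappa-\int_{\{\ell e^u>L\}}e^u\,\Pi(du)\ge\kappa/2 .
\]
Hence $E\tau_\ell<\infty$.

\textbf{Step 2 (passage positions).} Write $E_x^\dag$ for expectation under the law of \eqref{LT} started from $x<\ell$. Let $O$ be the overshoot of $\xi$ over $\log(\ell/x)$. The Esscher transform $P^\theta$ of $\xi$ gives
\[
E_x^\dag[f(Z_{\tau_\ell}/\ell);\tau_\ell<T_0]=(x/\ell)^\theta E^\theta[f(e^O)e^{-\theta O}].
\]
Under $P^\theta$ the ladder height has exponent $\varphi(\cdot-\theta)$, so it is non-arithmetic with finite mean. The overshoots of such a subordinator converge weakly \cite{BHS}. Therefore the conditional law of $Z_{\tau_\ell}/\ell$ given $\tau_\ell<T_0$ converges, as $x/\ell\to0$, to a probability measure $\pi$ that depends only on $\xi$.

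For $\eps<\delta<\ell$, put $D_0=0$ and
\[
S_k=\inf\{t\ge D_{k-1}:Z_t>\eps\},\qquad D_k=\inf\{t\ge S_k:Z_t=0\}.
\]
The time $\tau_\ell$ belongs to exactly one interval $[S_k,D_k)$. Condition at the times $S_k$ and use Lemma \ref{lem:basic}(b). For bounded continuous $f$ we obtain
\[
|Ef(Z_{\tau_\ell}/\ell)-\pi(f)|\le\omega(\delta)+2\|f\|_\infty E\,\#\{k:S_k\le\tau_\ell,\ Z_{S_k}>\delta\},
\]
where $\omega(\delta)\to0$ as $\delta\to0$. Each index counted on the right requires a jump from $[0,\eps]$ to $(\delta,\infty)$. The expected number of these is at most
\[
E\tau_\ell\cdot\frac1\delta\int_{\{u>\log(\delta/\eps)\}}e^u\,\Pi(du).
\]
Let $\eps\to0$ and then $\delta\to0$. It follows that $Z_{\tau_\ell}/\ell$ has law $\pi$, for every $\ell$ and every solution from zero.

\textbf{Step 3 (conclusion).} Conditionally on the past at a finite time $D_{k-1}$, the shifted process is a solution from zero. By Step 2, the pieces of $Z$ on the intervals $[S_k,D_k)$ are independent copies of \eqref{LT}, with initial value distributed as $\pi$ scaled by $\eps$. There is only one piece if $\theta=0$. So the law of their concatenation $Z^\eps$ is determined by $\xi$.

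The time deleted before any $t$ is at most $\int_0^t\one_{\{Z_s\le\eps\}}ds$, which tends to zero by Lemma \ref{lem:basic}(a). Right continuity gives $Z^\eps_t\to Z_t$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Existence is Lemma \ref{lem:ex}(b). Let $\xi$ be non-arithmetic. Uniqueness for $z>0$ follows from Lemma \ref{lem:basic}(b), and from Proposition \ref{prop:weak} applied after $T_0$. Continuity in $z$ then follows from Lemma \ref{lem:ex}(a). The martingale problem is preserved by scaling and by conditioning at finite stopping times, so uniqueness yields self-similarity and the strong Markov property. The remaining claims in (b) and (c) follow from Lemma \ref{lem:basic} and $g(0,r,u)=0$.

Now let $\xi$ live on $d\mathbb Z$. For $x>0$ we then have $\cA f(x)=x^{-1}\int(f(xe^u)-f(x))\Pi(du)$, and $\cA f(0)=\kappa f'(0)$. For each $c\in[1,e^d)$, the operator $\cA$ acts on the closed set $\{0\}\cup c\,e^{d\mathbb Z}$ and satisfies the positive maximum principle there. As in Lemma \ref{lem:ex}, there is a solution from zero confined to this set. By Lemma \ref{lem:basic}(a), different values of $c$ give different laws.
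\end{proof}

For Theorem \ref{thm:2} we compare $X^\beta$ with $Y^\beta$. For $\beta<1$ their drifts bring them together, and this can offset the jumps that reverse their order.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $(X,Y)$ be a pair from $(z,z)$. We apply It\=o's formula to $\phi_\eps(X^\beta-Y^\beta)$, where $\phi_\eps(v)=\sqrt{v^2+\eps^2}$, using Lemma \ref{lem:basic}(c). We have $|\phi_\eps'|\le1$ and $0\le\phi_\eps''(v)\le1/|v|$, and hence
\[
0\le\phi_\eps(v+d)-\phi_\eps(v)-d\phi'_\eps(v)\le4\min(|d|,d^2/|v|).
\]
All terms vanish on the diagonal. At a point $x>y>0$ put $v=x^\beta-y^\beta$. There are jumps $d=v(e^{\beta u}-1)$ at rate $x^{-1}\Pi(du)$, and jumps $d=-y^\beta(e^{\beta u}-1)$ at rate $(y^{-1}-x^{-1})\Pi(du)$. Moreover,
\[
1-y/x\le v/(\beta x^\beta),\qquad (x^{\beta-1/2}-y^{\beta-1/2})^2\le Cvy^{\beta-1}.
\]
So every term in the drift is bounded by $Cy^{\beta-1}$, uniformly in $\eps$. This bound is integrable by \eqref{mom}.

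As $\eps\to0$, the Brownian term and the term from common jumps vanish. The drift converges to
\[
-\psi(\beta)(y^{\beta-1}-x^{\beta-1})+2\Big(\frac1y-\frac1x\Big)\int(y^\beta e^{\beta u}-x^\beta)^+\,\Pi(du).
\]
Since $1-(y/x)^{1-\beta}\ge(1-\beta)(1-y/x)$, this is non-positive under \eqref{suff}. The case $x<y$ is symmetric. Thus $E|X_t^\beta-Y_t^\beta|=0$. Pathwise uniqueness implies uniqueness in law, so $\xi$ is not arithmetic and Theorem \ref{thm:1} applies.
\end{proof}

\emph{From now on $\sigma=0$ and $\xi$ is not arithmetic.} The next lemma is a version of Cherny's theorem \cite{Ch} on joint uniqueness in law.

\begin{lemma}\label{lem:joint}
For each $z$, the joint law of $(Z,\cN)$ is unique. Hence the existence of a strong solution from $z$ implies pathwise uniqueness from $z$.
\end{lemma}

\begin{proof}
Let $f(s,r,u)\ge0$ be bounded and vanish outside $(0,t]\times(0,r_0]\times\{|u|>\delta\}$. Put $\bar f(s,0,u)=0$ and, for $x>0$,
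\[
\bar f(s,x,u)=-\log\Big(x\int_0^{1/x}e^{-f(s,r,u)}dr\Big).
\]
Then $0\le\bar f\le C\min(1,x)$. Define
\[
W(s,r,u)=\exp\big(-f(s,r,u)+\one_{\{rZ_{s-}\le1\}}\bar f(s,Z_{s-},u)\big).
\]
Both $W$ and $\iint|W-1|\,dr\,\Pi(du)$ are bounded. So the stochastic exponential $\mathcal E$ of $\int(W-1)\,d\tilde\cN$ is a martingale.

Under the measure $\mathcal E_t\cdot P$, the compensator of $\cN$ is multiplied by $W$. Since $\int_0^{1/Z_{s-}}(W-1)\,dr=0$ when $Z_{s-}>0$, the characteristics of $Z$ do not change. By Theorem \ref{thm:1} neither does its law, so $E[\mathcal E_t\mid Z]=1$.

The atoms of $\cN$ with $0<rZ_{s-}\le1$ correspond exactly to the jumps of $Z$. Therefore $\mathcal E_t=e^{-\int f\,d\cN}\,\Gamma_f(Z)$, where $\Gamma_f$ is a positive functional of the path that does not depend on the solution. Thus $E[e^{-\int f\,d\cN}\mid Z]=1/\Gamma_f(Z)$, which determines the joint law. Finally, if one solution is a function of $\cN$, then every solution is the same function of its noise.
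\end{proof}

We now set up the Wiener--Hopf calculus. Interpret $x^vy^w$ as $0$ on the axes. For $x\ge y>0$, $\re v,\re w\ge0$ and $\re(v+w)\le1$,
\begin{equation}\label{two}
\cA_2(x^vy^w)=x^vy^w\Big[\frac{\psi(v+w)}x+\Big(\frac1y-\frac1x\Big)\psi(w)\Big].
\end{equation}
The Brownian term is not of this form, which is why we assume $\sigma=0$.

A Bernstein function $f$ satisfies
\begin{equation}\label{bern}
f(\re w)\le|f(w)|\le C(1+|w|),\qquad |f'(w)|\le f'(\re w),\qquad f(2\lambda)\le2f(\lambda).
\end{equation}
For $\varphi$, the estimates in $w$ remain valid on each half-plane $\re w\ge-1+\delta$.

Let $\chi_\lambda$ be the convolution of the two-sided exponential densities with parameters $\lambda$ and $2\lambda$. Its Fourier transform is
\[
p_\lambda(s)=\frac{4\lambda^4}{(\lambda^2+s^2)(4\lambda^2+s^2)},
\]
which increases to $1$ as $\lambda\to\infty$. Suppose that $R$ is analytic in $\re w>0$, continuous up to the boundary and of at most linear growth. Closing the contour in the upper half-plane gives, for $h\ge0$,
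\begin{equation}\label{res}
\frac1{2\pi}\int_\R R(-is)p_\lambda(s)e^{ish}ds=\frac\lambda3\big(2R(\lambda)e^{-\lambda h}-R(2\lambda)e^{-2\lambda h}\big)=:m_\lambda(h).
\end{equation}
If $0<R(2\lambda)\le2R(\lambda)$, then
\begin{equation}\label{mb}
\tfrac23\lambda R(\lambda)(e^{-\lambda h}-e^{-2\lambda h})\le m_\lambda(h)\le\tfrac23\lambda R(\lambda)e^{-\lambda h}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $z>0$. If $I=\infty$, the coordinates of every pair from $(z,z)$ agree until they hit zero. If $I<\infty$, there is a pair from $(z,z)$ whose coordinates almost surely differ at arbitrarily small times.
\end{proposition}

\begin{proof}
\textbf{Step 1 (test functions).} Let $\varphi_1,\hphi_1$ be the Wiener--Hopf factors of $1-\psi$. By Fristedt's formula, $\varphi_1(w)/\varphi(w)$ is a constant multiple of
\[
\exp\int_0^\infty\frac{1-e^{-t}}t\,E[e^{-w\xi_t};\xi_t\ge0,\ \zeta>t]\,dt .
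\]
The same holds for the descending factors. So $|\varphi_1|\asymp|\varphi|$ and $|\hphi_1|\asymp|\hphi|$ on $\re w\ge1$. Also $|\varphi_1(is)|\asymp|\varphi_1(1+is)|$, by \eqref{bern} and $\varphi_1(0)>0$. Put $R=\hphi_1/\varphi_1$ and
\[
k_\lambda(d)=\frac1{2\pi}\int_\R\frac{e^{isd}p_\lambda(s)}{|\varphi_1(is)|^2}\,ds .
\]
Then $I$ is finite if and only if $\int_1^\infty k_\lambda(0)\,d\lambda/(\lambda R(\lambda))$ is finite.

The function $k_\lambda$ is even and $C^2$, with a strict maximum at $0$. It is non-negative, being the convolution of $\chi_\lambda$ with the renewal measure of $\varphi_1$ and its reflection. Let $F=k_\lambda(h)$ in the open quadrant and $F=0$ on the axes. Since $(\psi(-is)-1)/|\varphi_1(is)|^2=-R(-is)$, equations \eqref{two} and \eqref{res} give
\[
\cA_2F=-\frac{qF}{x\vee y}+\Big|\frac1x-\frac1y\Big|\big(F-m_\lambda(h)\big).
\]

Fix $n$ with $z\in(1/n,n)$, and fix $t>0$. Let $\tau$ be the minimum of $t$ and the exit time from $(1/n,n)^2$. Put
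\[
A_s=\int_0^s\Big|\frac1{X_v}-\frac1{Y_v}\Big|dv,\qquad \Lambda_s=\exp\Big(q\int_0^s\frac{dv}{X_v\vee Y_v}-A_s\Big).
\]
Before $\tau$ we have $\Lambda\asymp1$ and $dA_s\asymp H_s\,ds$. By It\=o's formula, the two processes
\begin{equation}\label{marts}
\Lambda F(X,Y)+\int\Lambda\, m_\lambda(H)\,dA,\qquad \Lambda\one_{\{XY>0\}}+(1+q)\int\Lambda\,dA,
\end{equation}
stopped at $\tau$, are martingales.

\textbf{Step 2 (uniqueness).} Since $F\le k_\lambda(0)\one_{\{xy>0\}}$, comparing the two martingales and using \eqref{mb} yields
\[
k_\lambda(0)\,EA_\tau\le C\lambda R(\lambda)\,E\int_0^\tau H_se^{-\lambda H_s}ds .
\]
Divide by $\lambda R(\lambda)$ and integrate over $\lambda\ge1$. The right side becomes at most $Ct$. If $I=\infty$, this forces $A_\tau=0$. So $X=Y$ before $\tau$, and also at $\tau$, since equal left limits produce equal jumps. Let $n,t\to\infty$.

\textbf{Step 3 (non-uniqueness).} Let $I<\infty$. Start at $(z,z)$ and run a pair, with the following modification before $\tau$. Whenever the process is at a diagonal point $(x,x)$, move it at once to $(xe^{\eps},x)$ or $(xe^{-\eps},x)$, with equal probabilities.

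Each move lowers $F$ by $k_\lambda(0)-k_\lambda(\eps)$. Let $n_\eps$ be the expected number of moves. The first martingale in \eqref{marts}, stopped initially after finitely many moves, gives
\begin{equation}\label{kick}
n_\eps\big(k_\lambda(0)-k_\lambda(\eps)\big)+E\int_0^\tau m_\lambda(H_s)H_s\,ds\le Ck_\lambda(0),
\end{equation}
with $C$ independent of $\lambda$ and $\eps$. In particular the moves do not accumulate, and
\[
\limsup_{\eps\to0}\eps^2n_\eps\le Ck_\lambda(0)/|k_\lambda''(0)| .
\]
The right side tends to zero as $\lambda\to\infty$. Indeed, for every $S>0$ we have $k_\lambda(0)\le C_S+S^{-2}|k''_\lambda(0)|$, while $|k_\lambda''(0)|\to\infty$ because $|\varphi_1(is)|\le C(1+|s|)$. Hence $\eps^2n_\eps\to0$.

By the symmetry of the moves, each one changes a $C_c^\infty$ function by $O(\eps^2)$ in conditional mean. So Lemma \ref{lem:ex}(a) provides a limit point, which is a pair from $(z,z)$.

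The modified process has $H_s>0$ for all $s<\tau$. Divide \eqref{kick} by $\lambda R(\lambda)$, use the lower bound in \eqref{mb}, and integrate over $\lambda\ge L$. Since $h\int_L^\infty(e^{-\lambda h}-e^{-2\lambda h})\,d\lambda\ge\frac12e^{-Lh}$ for $h>0$, we get
\[
E\int_0^\tau e^{-LH_s}ds\le C\int_L^\infty\frac{k_\lambda(0)}{\lambda R(\lambda)}\,d\lambda ,
\]
uniformly in $\eps$. By lower semicontinuity, the limiting pair obeys the same bound up to the first time that it or its left limit leaves the open box. Letting $L\to\infty$ shows that it spends no time on the diagonal during this initial interval.
\end{proof}

We turn to the start from zero when $\xi$ drifts to $+\infty$. The question is whether the log-ratio has a stationary law away from $0$.

\begin{proposition}\label{prop:trans}
Let $\theta=0$ and $\mu:=E\xi_1>0$. Pathwise uniqueness from zero holds if and only if $J=\infty$.
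\end{proposition}

\begin{proof}
Let $Z$ start from zero. By self-similarity, \eqref{mom} reads $\psi(\beta)EZ_1^{\beta-1}=\beta EZ_1^\beta$. Letting $\beta\to0$ recovers the identity $E[1/Z_1]=1/\mu$ of \cite{BY}.

\textbf{Step 1 (a self-similar pair).} Let $X$ and $Y$ be solutions from zero that are conditionally independent given $\cN$. As in the Yamada--Watanabe theorem \cite{BLP}, they form a pair. By Lemma \ref{lem:joint}, the law of $(Z,\cN)$ is invariant under the change to $Z_{ct}/c$ and $\cN(c\,ds,c^{-1}dr,du)$. So the pair $(X,Y)$ is self-similar.

Define a finite measure on $(0,\infty)$ and its Laplace transform by
\[
\nu(dh)=E\big[|1/X_1-1/Y_1|;\,H_1\in dh\big],\qquad \tilde\nu(w)=\int e^{-wh}\nu(dh).
\]
Apply Dynkin's formula on the time interval $[1,2]$ to $\cos(s\log(x/y))$. Its expectation does not depend on time. By \eqref{two} and self-similarity we obtain
\begin{equation}\label{RH}
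\re\big[\psi(w)\tilde\nu(w)\big]=0,\qquad w\in i\R .
\end{equation}

\textbf{Step 2 (uniqueness).} We solve \eqref{RH} by the Liouville argument familiar from Wiener--Hopf theory. The function
\[
f(w)=w\hphi(w)\tilde\nu(w)/\varphi(w)
\]
is analytic in $\re w>0$ and continuous up to the boundary. On $i\R\setminus\{0\}$ it equals $-w\psi(w)\tilde\nu(w)/|\varphi(w)|^2$, which is real. By Schwarz reflection, $f$ extends to an even entire function. By \eqref{bern},
\[
|f(w)|\le C(1+|w|)^2(1+1/|\re w|).
\]
On the circle $|w|=r\ge1$ we have $|w^2+r^2|=2r|\re w|$, so $|(w^2+r^2)f(w)|\le Cr^4$. The maximum principle gives $|f|\le Cr^2$ on $|w|\le r/2$. Hence $f$ is an even polynomial of degree at most $2$.

Since $\tilde\nu(\lambda)\to0$, we have $f(\lambda)=o(\lambda^2)$ as $\lambda\to\infty$. So $f$ is a constant $f_0\ge0$, and
\[
f_0J=\int_1^\infty\tilde\nu(\lambda)\,d\lambda\le\int\frac{\nu(dh)}h\le E\frac1{X_1\wedge Y_1}<\infty .
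\]
If $J=\infty$, then $\nu=0$, and so $X=Y$ by self-similarity. Thus $Z$ is a function of $\cN$. By Lemma \ref{lem:joint}, every solution is this same function of its noise.

\textbf{Step 3 (a stationary log-ratio).} Now let $J<\infty$. The function $\varphi(w)/w$ is the Laplace transform of a finite measure, made up of the drift and the L\'evy tail of the ascending ladder height. The same is true of $1/\hphi(w)$, since $\hphi(0)>0$. Let $\nu$ now denote the convolution of these two measures, so that
\[
\tilde\nu(w)=\frac{\varphi(w)}{w\hphi(w)} .
\]
By \eqref{WH}, it satisfies \eqref{RH}. As $J<\infty$, it has no atom at $0$, and $\nu(dh)/(1-e^{-h})$ is finite. Let $\varpi$ be the symmetrization of the latter measure on $\R$, normalized to mass one.

For $f\in C_c^\infty(\R)$, define $Gf$ by
\[
Gf(\log(x/y))=(x\wedge y)\,\cA_2[f(\log(x/y))].
\]
This is $1-e^{-|d|}$ times the generator of $-\xi$ at $d>0$, and the same factor times the generator of $\xi$ at $d<0$. So $G$ maps into $C_0(\R)$, is conservative and satisfies the positive maximum principle. By \eqref{RH} and Fourier inversion, $\int Gf\,d\varpi=0$. For such an operator, defined on a dense algebra, Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK} gives a stationary solution $D$ of the martingale problem with marginal law $\varpi$.

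We lift $D$ to a pair. Given a Poisson measure with the intensity of $\cN$ and a predictable $\varrho\in[0,1]$, let $\xi[\varrho]$ be the L\'evy--It\=o integral with drift $\gamma\varrho$ that uses the atoms with $r\le\varrho_s$. By \cite[Theorem III.2.26]{JS}, we can realize $D$ as a solution of
\[
D=D_0+\xi[e^{-D_-^+}]-\xi[e^{-D_-^-}],
\]
where $D_-^\pm$ are the positive and negative parts of the left limit. The processes $\exp(D_0^\pm+\xi[e^{-D_-^\pm}])$ then have joint generator $(x\wedge y)\cA_2$. A time change turns them into a pair $(X,Y)$ with $X_0,Y_0\ge1$ and
\[
\log(X_t/Y_t)=D_{\Gamma_t},\qquad \Gamma_t=\int_0^t\frac{ds}{X_s\wedge Y_s}.
\]
The pair is defined for all $t$, since each coordinate is of the form \eqref{LT} and $\int_0^\infty e^{\xi_s}ds=\infty$.

The law of large numbers for $\xi$ gives $\int_0^tds/X_s\sim\mu^{-1}\log t$. Birkhoff's theorem for $D$, together with $\varpi(\{0\})=0$, now shows that almost surely
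\begin{equation}\label{pos}
\liminf_{t\to\infty}\frac1{\log t}\int_0^t(H_s\wedge1)\Big(\frac1{X_s}+\frac1{Y_s}\Big)ds>0 .
\end{equation}

\textbf{Step 4 (non-uniqueness).} Suppose that pathwise uniqueness holds from zero. By Lemma \ref{lem:ex}(a), $(X_{t\cdot},Y_{t\cdot})/t$ converges in law to $(Z,Z)$ as $t\to\infty$. Fatou's lemma gives
\[
\liminf_{t\to\infty}E\int_t^{2t}\big(1-(H_s\wedge1)\big)\frac{ds}{X_s}\ge E\int_1^2\frac{ds}{Z_s}=\frac{\log2}\mu .
\]
On the other hand, dividing \eqref{mom} by $\beta$ and letting $\beta\to0$ gives $E\int_0^tds/X_s\le\mu^{-1}\log(1+\kappa t)$. Summing over dyadic intervals, we find $E\int_0^t(H_s\wedge1)\,ds/X_s=o(\log t)$. The same holds for $Y$. By Fatou's lemma, this contradicts \eqref{pos}.
\end{proof}

It remains to treat $\theta>0$. Let $\theta\le\beta<\min(1,3\theta/2)$, $c=\beta/2$ and $\lambda\ge2$. Put
\[
Q(s)=\frac{s^2+(\theta-c)^2}{s^2+c^2}=1-\frac{\theta(\beta-\theta)}{s^2+c^2},\qquad
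w_\beta(s)=\frac{Q(s)}{2\pi|\varphi(-c+is)|^2},
\]
and
\[
K(x,y)=K_{\beta,\lambda}(x,y)=(xy)^c\int_\R(x/y)^{is}p_\lambda(s)w_\beta(s)\,ds .
\]
This function is symmetric, homogeneous of degree $\beta$, zero on the axes and $C^2$ in the open quadrant. Let $R(w)=\hphi(w+c)/\varphi(w-c)$ and
\[
b_\beta=\frac{\theta(\beta-\theta)}{\beta\varphi(0)|\varphi(-\beta)|}\quad(\beta>\theta),\qquad
b_\theta=\lim_{\beta\downarrow\theta}b_\beta=\frac1{\varphi(0)\varphi'(-\theta)} .
\]
In this notation, \eqref{E} reads $\int w_\theta\le2b_\theta$.

By \eqref{WH}, $\psi(c-is)/|\varphi(-c+is)|^2=-R(-is)$. We apply \eqref{two} and compute residues as in \eqref{res}, with one more pole at $s=ic$ coming from $Q$. Using $\psi(\beta)=-\varphi(-\beta)\hphi(\beta)$, we obtain for $x\ge y>0$
\begin{equation}\label{AK}
\cA_2K=\frac{\psi(\beta)}xK+\Big(\frac1y-\frac1x\Big)\Big[\psi(\beta)\,b_\beta\,p_\lambda(ic)\,y^\beta-(xy)^c\,\tilde m_\lambda(h)\Big].
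\end{equation}
Here $\tilde m_\lambda$ is $m_\lambda$ with $R(w)$ replaced by $R(w)Q(iw)$. Since $1\le Q(2i\lambda)\le Q(i\lambda)\le2$, the bounds \eqref{mb} give
\begin{equation}\label{mt}
0\le\tilde m_\lambda(h)\le\tfrac43\lambda R(\lambda)e^{-\lambda h}.
\end{equation}

\begin{proposition}\label{prop:recu}
If $\theta>0$, $J=\infty$ and \eqref{E} holds, then pathwise uniqueness holds from every $z\ge0$.
\end{proposition}

\begin{proof}
Let $(X,Y)$ be a pair from $(z,z)$ and fix $t$.

\textbf{Step 1 (an estimate near the origin).} Let $S=x+y+\eps$. For $x\ge y>0$,
\[
\cA_2S^\theta=S^\theta\Big[\frac1x\,\eta_\theta\Big(\frac{x+y}S\Big)+\Big(\frac1y-\frac1x\Big)\eta_\theta\Big(\frac yS\Big)\Big].
\]
The concave function $\eta_\theta$ vanishes at $0$ and $1$ and has positive slope at $0$. So it is non-negative, and at least $\rho/C$ for $\rho\le1/2$. Hence $\cA_2S^\theta\ge(1-y/x)S^{\theta-1}/C$. Dynkin's formula and $\eps\to0$ give
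\begin{equation}\label{apriori}
E\int_0^t(1-e^{-H_s})(X_s\vee Y_s)^{\theta-1}ds<\infty .
\end{equation}

\textbf{Step 2 (Dynkin's formula for $K$).} By \eqref{E}, the finite measure $e^{\theta x/2}U(dx)$ has a density. So $|\varphi(-\theta/2+is)|\to\infty$ as $|s|\to\infty$, by the Riemann--Lebesgue lemma. By \eqref{bern}, the same holds uniformly on closed vertical strips of finite width in $\re w>-1$. Consequently there is $\theta'\in(\theta,1)$ such that $-\theta$ is the only zero of $\varphi$ in $\re w\ge-\theta'$.

From now on let $\theta<\beta<\theta'$. Continue $w_\beta$ to complex $s$ by writing $|\varphi(-c+is)|^2=\varphi(-c+is)\varphi(-c-is)$. The zero of the first factor at $s=i(\theta-c)$ is cancelled by $Q$. So the only pole in $0\le\operatorname{Im}s\le\theta'-c$ is the simple pole at $ic$. Shifting the contour past it shows that $\int e^{ish}p_\lambda w_\beta\,ds$ and its first two derivatives are $O(e^{-ch})$. That is,
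\[
|(x\partial_x)^j(y\partial_y)^kK|\le C(x\wedge y)^\beta,\qquad j+k\le2 .
\]
Let $\omega$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions $K^\delta=K\,\omega(x/\delta)\,\omega(y/\delta)$ satisfy the same bounds uniformly in $\delta$. Each has bounded first and second derivatives.

Taylor's formula in logarithmic coordinates gives $|\cA_2K^\delta|\le C(x\wedge y)^{\beta-1}$, and $\cA_2K^\delta\to\cA_2K$ in the open quadrant. By \eqref{mom} and dominated convergence, Dynkin's formula holds for $K$.

\textbf{Step 3 (letting $\lambda\to\infty$).} Let $a_{\beta,\lambda}=K(1,1)$ and
\[
V_{\beta,\lambda}=a_{\beta,\lambda}(x^\beta+y^\beta)-2K=\int_\R|x^{c+is}-y^{c+is}|^2p_\lambda(s)w_\beta(s)\,ds .
\]
Write $a_\beta$ and $V_\beta$ for the increasing limits as $\lambda\to\infty$. By \eqref{bern} we have $w_\beta\le Cw_\theta$ uniformly in $\beta$, so these limits are finite. From \eqref{AK}, for $x\ge y>0$,
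\[
\cA_2V_{\beta,\lambda}=\psi(\beta)\Big[\frac{V_{\beta,\lambda}}x+\big(a_{\beta,\lambda}-2b_\beta p_\lambda(ic)\big)\Big(\frac1y-\frac1x\Big)y^\beta\Big]
+2\Big(\frac1y-\frac1x\Big)(xy)^c\tilde m_\lambda(h).
\]
By \eqref{mt}, the last term lies between $0$ and $C\lambda R(\lambda)y^{\beta-1}he^{-(\lambda-c)h}$. Let $e_\lambda$ be its expected integral along the pair up to time $t$. Then
\[
\int_2^\infty\frac{e_\lambda}{\lambda R(\lambda)}\,d\lambda\le CE\int_0^t(X_s\wedge Y_s)^{\beta-1}ds<\infty .
\]
Since $J=\infty$, we have $\int_2^\infty d\lambda/(\lambda R(\lambda))=\infty$. So $e_\lambda\to0$ along some sequence $\lambda\to\infty$. Along this sequence, Dynkin's formula gives
\begin{equation}\label{last}
EV_\beta(X_t,Y_t)\le\psi(\beta)E\int_0^t\Big[\frac{V_\beta(X_s,Y_s)}{X_s\vee Y_s}+(a_\beta-2b_\beta)^+(X_s\wedge Y_s)^{\beta-1}\Big]ds .
\end{equation}

\textbf{Step 4 (letting $\beta\downarrow\theta$).} By \eqref{mom}, $\psi(\beta)E\int_0^t(X_s^{\beta-1}+Y_s^{\beta-1})\,ds$ stays bounded. By \eqref{E}, $(a_\beta-2b_\beta)^+\to0$. So the second term in \eqref{last} vanishes in the limit.

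For the first term, the bound $w_\beta\le Cw_\theta$ and dominated convergence show that for each $\delta>0$,
\[
V_\beta(x,y)\le(x\vee y)^\beta\big(\delta+C_\delta(1-e^{-h})\big),
\]
uniformly in $\beta$. The part with $\delta$ contributes at most $C\delta$. The other part tends to zero, by \eqref{apriori}, $x^{\beta-1}\le1+x^{\theta-1}$ and $\psi(\beta)\to0$. Fatou's lemma now gives $EV_\theta(X_t,Y_t)=0$. Since $V_\theta>0$ off the diagonal, $X_t=Y_t$ almost surely.
\end{proof}

\begin{proposition}\label{prop:recn}
If $\theta>0$ and \eqref{E} fails, then pathwise uniqueness fails from zero.
\end{proposition}

\begin{proof}
\textbf{Step 1 (a separating function).} Take $\beta=\theta$, so that $c=\theta/2$ and $Q=1$. By \eqref{AK} and \eqref{mt}, $\cA_2K\le0$ in the open quadrant. Fourier inversion gives
\[
e^{\theta h}K(1,e^{-h})=\iint e^{c(h+v-v')}\chi_\lambda(h+v-v')\;e^{\theta v'}U(dv')\,U(dv).
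\]
In particular, $K\ge0$.

The measure $e^{\theta v'}U(dv')$ is the renewal measure of a non-arithmetic subordinator with mean $\varphi'(-\theta)$. The measure $U$ has total mass $1/\varphi(0)$. By the key renewal theorem and bounded convergence, the right side tends to $b_\theta p_\lambda(ic)$ as $h\to\infty$.

As $\lambda\to\infty$, we have $p_\lambda(ic)\to1$ and $K(1,1)\to\int w_\theta\in(2b_\theta,\infty]$. Fix $\lambda$ and $b$ with $b_\theta p_\lambda(ic)<b<K(1,1)/2$, and put
\[
V(x,y)=b(x^\theta+y^\theta)-K(x,y).
\]
This function is continuous on the closed quadrant and bounded in modulus by $C(x+y)^\theta$. It satisfies
\begin{equation}\label{V}
V(x,x)<0\quad(x>0),\qquad V(x,y)\ge V(x,0)=bx^\theta\quad\text{if $y/x$ is small enough}.
\end{equation}
For a pair stopped on reaching the axes, $X^\theta+Y^\theta$ is a martingale and $V(X,Y)$ is a submartingale. This follows from It\=o's formula in the open quadrant, $\psi(\theta)=0$ and $E\sup_{s\le t}(X_s+Y_s)<\infty$.

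\textbf{Step 2 (approximation).} Let $\eps$ be small. Start a pair at $(\eps,\eps^2)$ and run it until $X\vee Y\le\eps^2$ or $X\wedge Y=0$. In the first case, move it to $(\eps,\eps^2)$. Otherwise, replace the vanishing coordinate by $\eps\min(1,X\vee Y)$. Restart from the new position and repeat.

Each move increases both coordinates weakly, and increases $x+y$ by some $\Delta\in[\eps^3,2\eps]$. It increases $x^\theta+y^\theta$ by at least $\Delta^\theta/4$. It does not decrease $V$, by \eqref{V} and, in the first case, by $V\le2b\eps^{2\theta}\le b\eps^\theta$ before the move.

Let $n_j$ be the expected sum of $\Delta^\theta$ over those of the first $j$ moves that occur up to time $t$. Stop at the minimum $S$ of $t$ and the time of the $j$th move. Jensen's inequality gives
\[
n_j/4\le E(X_S^\theta+Y_S^\theta)\le2(1+2\kappa t+n_j)^\theta .
\]
As $\theta<1$, $n_j$ is bounded uniformly in $j$ and $\eps$. So the moves do not accumulate, and their expected total size up to time $t$ is $O(\eps^{1-\theta})$. By Lemma \ref{lem:ex}(a), there is a limit point as $\eps\to0$, and it is a pair $(X,Y)$ from $(0,0)$.

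\textbf{Step 3 (conclusion).} Along each approximating process, $V$ is a submartingale with non-negative initial value. The first moments of these processes at time $1$ are bounded, so the values of $V$ at time $1$ are uniformly integrable. Hence $EV(X_1,Y_1)\ge0$ in the limit. If $X_1=Y_1$ almost surely, then \eqref{V} and $EX_1=\kappa>0$ would make this expectation negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Parts (a) and (b) are Propositions \ref{prop:local} and \ref{prop:trans}. The sufficiency in (c) is Proposition \ref{prop:recu}.

For the necessity, suppose first that \eqref{E} fails. Proposition \ref{prop:recn} covers $z=0$. For $z>0$, follow one solution with both coordinates until $T_0<\infty$, and continue with the pair from that proposition.

Suppose next that \eqref{E} holds and $J<\infty$. By \eqref{bern}, $\int|\varphi(1+is)|^{-2}ds<\infty$, so $I<\infty$. Proposition \ref{prop:local} covers $z>0$. For $z=0$, follow one solution until it exceeds $1$, and continue with a scaled copy of the pair from that proposition.

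The last assertion of the theorem follows from Lemma \ref{lem:joint}.
\end{proof}

\end{document}
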